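# Quantum symmetric Kac–Moody pairs from one factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kolb's structure theorem for quantum symmetric Kac–Moody pairs: the coideal property, the monomial basis, the quantum Iwasawa decomposition, and the presentation by generators and relations. The proof rests on one factorization of a $q$-exponential series. Reading off a single coefficient gives all deformed Serre relations in closed form. We also deduce the specialization and maximality theorems and determine the centre in infinite type.

## 1. Introduction

**Known results.** The structure theorem (Theorem 1 below) is due to Letzter in finite type [Le] and to Kolb in general [K, Propositions 5.2, 6.1–6.3, Theorem 7.1]. Its hard step is to show that the Serre polynomial in two generators $B_i,B_j$ is a combination of shorter words.

The Letzter–Kolb proof of this step is indirect [K, §§5.2–5.3]. It uses two families of projections and their interaction with the coproduct, a weight lemma, two maximal-weight arguments, and a four-step analysis of a Cartan component. A second coproduct calculation then finds the relations when $a_{ij}\ge-2$ [K, §7].

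For Satake diagrams without black nodes ($X=\emptyset$) there are other approaches:

- Heisenberg doubles and star products [KY1, CKY];
- $\imath$divided powers [CLW], with a simpler treatment of the split relations in [C];
- $\imath$Hopf algebras (see [CRZ]).

For general $X$, relation (R2) below was found in [BK] and the remaining relations in [dC, KY2]. The most economical treatment, [KY2], takes the structure theorem as input. It then uses star products, a bar involution and three families of orthogonal polynomials. The recent paper [KY3] builds on [KY2]. To my knowledge, the Letzter–Kolb argument has remained the only proof of the structure theorem for general $X$.

**What is new.** We prove the explicit relations first and directly, for every admissible pair and all $a_{ij}$. This takes two elementary lemmas and a three-line factorization, followed by the two cases $j\notin X$ and $j\in X$ (§§4–5). These sections use only commutation relations. They replace both the projection argument and the separate calculation of the relations. The structure theorem then follows by the usual triangularity argument. The product form of (R4) appears to be new.

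Section 7 treats specialization and the centre, where [K, Theorem 8.3] needs a small correction. No lemma of [K] is used.

**Borrowed ideas.** The series $\Phi$ of §4 generates the continuous $q$-Hermite polynomials, whose relevance here was discovered in [CKY]. The quotient in Lemma 3 generates the Al-Salam–Chihara polynomials. Proposition 5 extends Schützenberger's formula and the $q$-Wick formula [BKS]. Products like $P_n$ occur for tridiagonal pairs and the $q$-Onsager algebra [BV]. Twisting by a character is used in [DK, §3.5]. Steps 1 and 2 of §6 follow [Le, K].

## 2. Setting and statement

Let $\mathbb K$ be algebraically closed of characteristic $0$, and let $k=\mathbb K(q)$. Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix. Its root lattice $Q$ has the form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put $q_i=q^{d_i}$.

The $Q$-graded Hopf algebra $U=U_q(\mathfrak g')$ has generators $E_i,F_i,K_\beta$ ($\beta\in Q$). With $K_i=K_{\alpha_i}$, our conventions are
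$$K_\beta E_i=q^{(\beta,\alpha_i)}E_iK_\beta,\qquad K_\beta F_i=q^{-(\beta,\alpha_i)}F_iK_\beta,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The Serre polynomial is
$$S_{ij}(x,y)=\sum_m(-1)^m\begin{bmatrix}1-a_{ij}\\ m\end{bmatrix}_{q_i}x^{1-a_{ij}-m}\,y\,x^m .$$

We use the following textbook facts.

**(F1)** $U=U^+\otimes U^0\otimes U^-$, in either order. The algebras $U^\pm$ are domains, presented by the Serre relations.

**(F2)** There are linear maps $\partial_j^\pm:U^+\to U^+$ of weight $-\alpha_j$ with
$$[u,F_j]=\partial_j^+(u)K_j+K_j^{-1}\partial_j^-(u).$$
They are nonzero multiples of Lusztig's $r_j$ and ${}_jr$, which extract from $\Delta u$ the terms with $E_j$ in the right and left factor respectively. By coassociativity, $\partial_i^+$ commutes with $\partial_j^-$. An element killed by all $\partial_j^+$ is a scalar [Lu, 1.2.13, 1.2.15, 3.1.6].

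**(F3)** Let $T_j=T''_{j,1}$, so that $T_jE_j=-F_jK_j$ and $T_jF_j=-K_j^{-1}E_j$. Let $\sigma$ be in the Weyl group. If $\sigma\alpha_l>0$, then $T_\sigma E_l\in U^+$. If $\sigma\alpha_l=\alpha_m$, then $T_\sigma E_l=E_m$ and $T_\sigma F_l=F_m$. If both $u$ and $T_j^{-1}u$ lie in $U^+$, then $\partial_j^+u=0$ [Lu, Ch. 37, 38.1.6, §40.1].

### The algebra

Fix an admissible pair $(X,\tau)$. Thus $X\subseteq I$ is of finite type, with longest element $w_X$ and half-sum of positive coroots $\rho_X^\vee$. The map $\tau$ is an involutive diagram automorphism that preserves $X$ and acts on it as $-w_X$. Finally, $\alpha_i(\rho_X^\vee)\in\mathbb Z$ whenever $\tau i=i\notin X$.

Put $\Theta=-w_X\tau$, an isometric involution of $Q$ with fixed lattice $Q^\Theta$. Let $Q_X$ be spanned by the $\alpha_j$ with $j\in X$. Write $i\perp X$ if $(\alpha_i,Q_X)=0$, and set $I_{ns}=\{i: i\perp X,\ \tau i=i\}$. Define
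$$M=k\langle E_j:j\in X\rangle,\qquad H=M\cdot k[K_\beta:\beta\in Q^\Theta].$$

Kolb's quantum involution is $\theta_q=\mathrm{Ad}(\zeta)\circ T_{w_X}\circ\vartheta$. Here $\vartheta$ is the automorphism
$$E_i\mapsto-K_{\tau i}^{-1}F_{\tau i},\qquad F_i\mapsto-E_{\tau i}K_{\tau i},\qquad K_\beta\mapsto K_{-\tau\beta},$$
and $\mathrm{Ad}(\zeta)$ multiplies weight $\beta$ by $\zeta(\beta)$. The character $\zeta$ of $Q$ has $\zeta(\alpha_j)=1$ if $j\in X$ or $\tau j=j$. Otherwise $\zeta(\alpha_j)=(\pm\sqrt{-1})^{\alpha_j(2\rho_X^\vee)}$, with opposite signs at $j$ and $\tau j$.

For $i\notin X$ choose $c_i\in k^\times$ and $s_i\in k$ such that:

- **(C)** $c_i=c_{\tau i}$ whenever $(\alpha_i,\Theta\alpha_i)=0$;
- **(S)** if $s_j\ne0$, then $j\in I_{ns}$ and $a_{ij}$ is even for all $i\in I_{ns}$.

In the definition of $\mathcal S$ in [K] the indices of $a_{ij}$ are transposed. This is a misprint: the proof there uses (S) as stated here. See [K, Remark 5.12] and [BK].

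For $i\notin X$ put
$$y_i=c_i\theta_q(F_iK_i)=-c_i\zeta(\alpha_{\tau i})T_{w_X}(E_{\tau i})\in U^+,\qquad e_i=y_iK_i^{-1},\qquad B_i=F_i+e_i+s_iK_i^{-1}.$$
For $j\in X$ put $B_j=F_j$ and $s_j=0$. Let $\mathcal B=\mathcal B_{\mathbf c,\mathbf s}$ be the algebra generated by $H$ and all $B_i$.

### The theorem

For $i\notin X$ define
$$Z_i=\frac{q^{(\alpha_i,\alpha_{\tau i})}}{1-q_i^2}\,\partial_{\tau i}^+(y_i)\,K_{\tau i}K_i^{-1}\ \in MK_{\tau i}K_i^{-1}.$$
For a given $i$, define commutative polynomials $P_n(x,y,w)$ by $P_{-1}=1$, $P_0=x-y$ and
$$P_n=\big(x^2-(q_i^n+q_i^{-n})xy+y^2+(q_i^n-q_i^{-n})^2w\big)\,P_{n-2}.$$
Let $L_x,R_x$ denote left and right multiplication by $x$, and let $(p;p)_N=\prod_{m=1}^N(1-p^m)$. For a word $J$ in $I$, let $F_J$ and $B_J$ be the corresponding monomials.

**Theorem 1.**

**(a)** $\mathcal B$ is a right coideal subalgebra of $U$.

**(b)** If $\{F_J\}_{J\in\mathcal J}$ is a basis of $U^-$, then $\{B_J\}_{J\in\mathcal J}$ is a basis of $\mathcal B$ over $H$ and of $U$ over $U^+U^0$, on either side.

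**(c)** Let $V_X^+$ be generated by the spaces $\mathrm{ad}(M)(E_i)$, $i\notin X$. Let $U'_\Theta$ be generated by $K_i^{\pm1}$, for one $i$ in each $\tau$-orbit of $I\setminus X$. Then multiplication $V_X^+\otimes U'_\Theta\otimes\mathcal B\to U$ is bijective.

**(d)** $\mathcal B$ is generated over $H$ by the $B_i$ subject only to the following relations, which do not depend on $\mathbf s$. For $\beta\in Q^\Theta$, $l\in X$ and $i\in I$,
$$K_\beta B_i=q^{-(\beta,\alpha_i)}B_iK_\beta,\qquad [E_l,B_i]=\delta_{li}\frac{K_l-K_l^{-1}}{q_l-q_l^{-1}}.\tag{R0}$$
For $i\ne j$, put $n=-a_{ij}$, $p=q_i^2$, $t=q_i^{-n}$ and $\mathbf P_m=P_m(L_{B_i},R_{B_i},L_{Z_i})$. Then
$$S_{ij}(B_i,B_j)=0\qquad\text{if }i\in X\text{ or }\tau i\notin\{i,j\},\tag{R1}$$
$$S_{ij}(B_i,B_j)=(p;p)_{n+1}\big(B_i^nZ_i-(-1)^nZ_jB_i^n\big)\qquad\text{if }\tau i=j\notin X,\tag{R2}$$
$$\mathbf P_nB_j=0\qquad\text{if }\tau i=i\notin X,\ j\notin X,\tag{R3}$$
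$$\mathbf P_nB_j=(t-t^{-1})\,\mathbf P_{n-2}(th_+-t^{-1}h_-)\qquad\text{if }\tau i=i\notin X,\ j\in X.\tag{R4}$$
In (R4), $h_+=\partial_j^+(Z_i)K_j$ and $h_-=K_j^{-1}\partial_j^-(Z_i)$, and the right side is $0$ if $n=0$.

By Gauss's binomial formula, $P_n(x,y,0)=\prod_{m=0}^n(x-q_i^{2m-n}y)$ gives
$$P_n(L_x,R_x,0)\,g=S_{ij}(x,g).\tag{1}$$
So each of (R1)–(R4) expresses $S_{ij}(B_i,B_j)$ as an $H$-combination of words of smaller weight, as in [K, Theorem 7.1]. For $n\le2$ they reduce to [K, Theorems 7.4 and 7.8].

## 3. The generators

**Lemma 2.** Let $i\notin X$ and $j\in X$.

1. $Q^\Theta$ is spanned by $Q_X$ and the differences $\alpha_l-\alpha_{\tau l}$.
2. Both $x=F_i$ and $x=e_i$ commute with $M$ and satisfy $K_\beta x=q^{-(\beta,\alpha_i)}xK_\beta$ for $\beta\in Q^\Theta$. If we set $e_l=F_l$ for $l\in X$, the family $(e_l)_{l\in I}$ satisfies the Serre relations.
3. $\partial_j^+y_i=0$ and $\Delta y_i\in y_i\otimes1+HK_i\otimes U^+$.
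4. $\partial_i^-\partial_j^-y_i=0$. Also $\partial_{\tau i}^-y_i=0$ unless $i\perp X$, in which case $y_i=-c_iE_{\tau i}$.

*Proof.* (1) The map $\Theta$ fixes $Q_X$ and acts as $-\tau$ on $Q/Q_X$. In particular it fixes $w_X\alpha_l-\alpha_l=-\Theta\alpha_{\tau l}-\alpha_l$. This says exactly that it fixes $\alpha_l-\alpha_{\tau l}$.

(2) Write $w_X=\sigma r_j$, where $r_j$ is the simple reflection. Then $\sigma\alpha_j=\alpha_{\tau j}$, so (F3) gives $T_{w_X}E_j=-F_{\tau j}K_{\tau j}$ and $T_{w_X}F_j=-K_{\tau j}^{-1}E_{\tau j}$. Hence $\theta_q$ fixes $E_j$ and $F_j$. Also $\theta_qK_\beta=K_{\Theta\beta}$.

It follows that each $e_l$ is a multiple of $\theta_q(\tilde F_l)$, where $\tilde F_l=F_lK_{\alpha_l-\Theta\alpha_l}$. Since $\theta_q$ fixes $H$, it suffices to prove the assertions for the $\tilde F_l$. They satisfy the Serre relations because the form $(\alpha-\Theta\alpha,\beta)$ is symmetric. They satisfy the commutation rules because $(\alpha_l-\Theta\alpha_l,Q_X)=0$.

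(3) By (F3), $T_j^{-1}y_i$ is a multiple of $T_{r_jw_X}E_{\tau i}\in U^+$, so $\partial_j^+y_i=0$. Write
$$\Delta y_i=\sum_a u_a'K_{\mathrm{wt}\,u_a''}\otimes u_a''$$
with weight vectors $u_a',u_a''\in U^+$, the $u'_a$ linearly independent. By coassociativity, each $u_a''$ is killed by $\partial_j^+$ for all $j\in X$. If its weight lies in $Q_X$, it is therefore a scalar by (F2). Otherwise its weight lies in $\alpha_{\tau i}+Q_X$, and then $u_a'\in M$. Now use (1).

(4) We have just seen that each $u_a'$ has weight in $Q_X$ or weight $w_X\alpha_{\tau i}$. The two derivatives are read off from the terms where $u'_a$ has weight $\alpha_i+\alpha_j$, respectively $\alpha_{\tau i}$. The equality $w_X\alpha_{\tau i}=\alpha_i+\alpha_j$ would force $\tau i=i$ and $-\alpha_i(\rho_X^\vee)=\alpha_i(\rho_X^\vee)+1$, contradicting admissibility. The equality $w_X\alpha_{\tau i}=\alpha_{\tau i}$ holds only if $i\perp X$. ∎

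Part (3) gives, for all $i\in I$,
$$\Delta B_i\in B_i\otimes K_i^{-1}+H\otimes U.\tag{2}$$
Since $H$ is a Hopf subalgebra, **this proves (a).**

## 4. Two lemmas on $q$-exponentials

Fix $i$ and put $p=q_i^2$. For commuting elements $x,w$ of a $k$-algebra, let $\Phi_{x,w}(z)$ be the unique power series with constant term $1$ such that
$$\Phi_{x,w}(pz)=(1-zx+z^2w)\,\Phi_{x,w}(z).\tag{3}$$
Its coefficients are polynomials in $x$ and $w$. The case $w=0$ is the $q$-exponential
$$\Phi_x(z)=\sum_{N\ge0}\frac{x^Nz^N}{(p;p)_N}.$$
By (3), $\Phi_x(p^mz)/\Phi_x(z)$ is a polynomial of degree at most $m$ for every integer $m\ge0$.

Given $n\ge0$, write $\langle f\rangle$ for $(p;p)_{n+1}$ times the coefficient of $z^{n+1}$ in $f$.

**Lemma 3.** Let $t=q_i^{-n}$ and $\Phi=\Phi_{x,w}$. If $g$ commutes with $w$, then
$$\langle\Phi(z)\,g\,\Phi(tz)^{-1}\rangle=P_n(L_x,R_x,L_w)\,g=(-1)^{n+1}\langle\Phi(tz)^{-1}g\,\Phi(z)\rangle .$$

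*Proof.* Left and right multiplications commute, and $P_n(y,x,w)=(-1)^{n+1}P_n(x,y,w)$. So it suffices to prove
$$\langle\Phi_{x,w}(z)/\Phi_{y,w}(tz)\rangle=P_n(x,y,w)$$
for commuting indeterminates. Both sides are monic of degree $n+1$ in $x$.

Substitute $y=a+b$ and $w=ab$. The roots of $P_n$ are then $x_m=tp^ma+tp^{n-m}b$ for $0\le m\le n$. By (3), $\Phi_{a+b,ab}=\Phi_a\Phi_b$. Since $t^2p^n=1$, at $x=x_m$ the quotient equals
$$\frac{\Phi_a(p^mtz)}{\Phi_a(tz)}\cdot\frac{\Phi_b(p^{n-m}tz)}{\Phi_b(tz)}.$$
This is a polynomial of degree $n$ in $z$, so the left side also vanishes at $x_m$. ∎

**Lemma 4.** Let $t\in k^\times$. Suppose that $xg-tgx=(1-p)(h-\gamma)$, where $t\,hx=p\,xh$ and $x\gamma=pt\,\gamma x$. Then
$$\Phi_x(z)\,(g-zh)=(g-z\gamma)\,\Phi_x(tz).$$

*Proof.* For $N\ge1$,
$$x^Ng-g(tx)^N=\sum_{m=0}^{N-1}x^{N-1-m}(xg-tgx)(tx)^m=(1-p^N)\big(x^{N-1}h-\gamma(tx)^{N-1}\big).$$
Multiply by $z^N/(p;p)_N$ and sum. ∎

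## 5. The factorization and the relations

In this section $\mathbf s=0$. Lemma 2(2) gives (R0). It also gives (R1) for $i\in X$, because $S_{ij}$ is linear in its second argument.

From now on fix $i\notin X$, and write $F=F_i$, $e=e_i$, $B=F+e$ and $p=q_i^2$. For any $j$ put $t=q^{(\alpha_i,\alpha_j)}$ and $\delta=\delta_{j,\tau i}$. Thus $t=p$ if $j=i$, and $t=q_i^{-n}$ with $n=-a_{ij}$ otherwise.

### 5.1 The factorization

Let $j\notin X$, possibly $j=i$. By (F2),
$$eF_j-tF_je=t\,[y_i,F_j]K_i^{-1}=\delta(1-p)(Z_i-\Gamma_i).\tag{4}$$
Here $\Gamma_i$ comes from $\partial^-_{\tau i}y_i$. By Lemma 2(4) it is zero unless $i\perp X$, and then
$$\Gamma_i=\frac{-c_i\,q^{(\alpha_i,\alpha_{\tau i})}}{(1-p)(q_i-q_i^{-1})}\,K_i^{-1}K_{\tau i}^{-1}.$$

When $\delta=1$, this formula and Lemma 2(2) give $tZ_ie=p\,eZ_i$ and $e\Gamma_i=pt\,\Gamma_ie$. So Lemma 4 applies to $(x,g)=(e,F_j)$. Likewise $tFZ_j=p\,Z_jF$ and $\Gamma_jF=pt\,F\Gamma_j$. So, by (4) with $i$ and $j$ exchanged, Lemma 4 applies in the opposite algebra to $(x,g)=(F,e_j)$. For either value of $\delta$ we obtain
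$$\begin{aligned}\Phi_e(z)(F_j-\delta zZ_i)&=(F_j-\delta z\Gamma_i)\Phi_e(tz),\\ (e_j-\delta zZ_j)\Phi_F(z)&=\Phi_F(tz)(e_j-\delta z\Gamma_j).\end{aligned}\tag{5}$$

Put $Z=\delta_{i,\tau i}Z_i\in M$, $\Gamma=\delta_{i,\tau i}\Gamma_i$ and $\varphi=\Phi_{0,\Gamma}$. Then $\varphi=1$ unless $i\in I_{ns}$, and in that case $\varphi$ is a series in $z^2K_i^{-2}$. Hence
$$\varphi(z)F_j=F_j\varphi(tz),\qquad e_j\varphi(z)=\varphi(tz)e_j.\tag{6}$$

**Proposition 5.** $\ \Phi_{B,Z}(z)=\Phi_F(z)\,\varphi(z)\,\Phi_e(z)$.

*Proof.* By (3) and the case $j=i$ of (5) and (6),
$$\begin{aligned}(1-zB+z^2Z)\,\Phi_F(z)&=\Phi_F(pz)\,(1-ze+z^2\Gamma),\\ (1-ze+z^2\Gamma)\,\varphi(z)&=\varphi(pz)\,(1-ze),\\ (1-ze)\,\Phi_e(z)&=\Phi_e(pz).\end{aligned}$$
So the product satisfies the equation that defines $\Phi_{B,Z}$. ∎

Now let $j\ne i$. Write $G=\Phi_{B,Z}$, $S=S_{ij}$ and $\mathbf P_m=P_m(L_B,R_B,L_Z)$. If $\tau i\neq i$, then $Z=0$, so $\mathbf P_ng=S(B,g)$ by (1).

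We shall use the following observation twice. If $uF=tp^NFu$ with $1\le N\le n$, then
$$\langle z^N\Phi_F(z)\,u\,\Phi_F(tz)^{-1}\rangle=\Big\langle z^N\frac{\Phi_F(z)}{\Phi_F(p^{N-n}z)}\,u\Big\rangle=0,\tag{7}$$
because the series in question is a polynomial of degree at most $n$.

### 5.2 The case $j\notin X$

If $\delta=1$, then $\varphi=1$. So Proposition 5, (5) and (6) give
$$\begin{aligned}G(z)\,(F_j-\delta zZ_i)\,G(tz)^{-1}&=\Phi_F(z)\,(F_j-\delta z\Gamma_i)\,\Phi_F(tz)^{-1},\\ G(tz)^{-1}(e_j-\delta zZ_j)\,G(z)&=\Phi_e(tz)^{-1}(e_j-\delta z\Gamma_j)\,\Phi_e(z).\end{aligned}$$
Apply $\langle\,\cdot\,\rangle$ and Lemma 3, noting that $Z\in M$ commutes with $F_j$ and $e_j$.

If $\delta=0$, we get $\mathbf P_nF_j=S(F,F_j)=0$ and $\mathbf P_ne_j=S(e,e_j)=0$. Their sum is (R1) or (R3).

If $\delta=1$, then $G=\Phi_B$ and $tZ_iB=pBZ_i$. Therefore
$$G(z)Z_iG(tz)^{-1}=G(z)G(pz)^{-1}Z_i=(1-zB)^{-1}Z_i .$$
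By (7) with $N=1$, the term $z\Gamma_i$ contributes only when $n=0$. The second identity is treated in the same way in the opposite algebra. Thus
$$\begin{aligned}S(B,F_j)&=(p;p)_{n+1}\,(B^nZ_i-\delta_{n,0}\Gamma_i),\\ S(B,e_j)&=(-1)^{n+1}(p;p)_{n+1}\,(Z_jB^n-\delta_{n,0}\Gamma_j).\end{aligned}$$
For $n=0$ we have $\Gamma_i=\Gamma_j$. Indeed, either both vanish, or $i\perp X$ and (C) gives $c_i=c_j$. Adding the two lines proves (R2).

### 5.3 The case $j\in X$

If $n=0$, the Serre relations say that $F_j$ commutes with $F$ and $e$, as required. Let $n\ge1$. Then $\Gamma=0$, so
$$G=\Phi_F\Phi_e,\qquad eF-pFe=(1-p)Z.$$
For $g\in U$ put $g_0=g$ and
$$g_{N+1}=eg_N-tp^Ng_Ne,\qquad D(g)=g_1F-tp\,Fg_1 .$$

**Claim.** If $[Z,g]=D(g)=S(F,g)=S(e,g)=0$, then $\mathbf P_ng=0$.

The series $f(z)=\Phi_e(z)g\Phi_e(tz)^{-1}$ satisfies $f(pz)(1-tze)=(1-ze)f(z)$. Hence $f=\sum_N g_Nz^N/(p;p)_N$. In particular $g_{n+1}=S(e,g)=0$.

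Next, $g_NF=tp^NFg_N$ for all $N\ge1$. For $N=1$ this is $D(g)=0$. Suppose it holds for $N$, and put $\mu=tp^N$. Since $Z$ commutes with $g_N$,
$$g_{N+1}F=\mu\,[eF,g_N]=\mu p\,[Fe,g_N]=\mu p\,Fg_{N+1}.$$

By Lemma 3, $\mathbf P_ng=\langle\Phi_F(z)f(z)\Phi_F(tz)^{-1}\rangle$. The term $N=0$ contributes $S(F,g)=0$. The terms $1\le N\le n$ contribute $0$ by (7), and $g_{n+1}=0$. This proves the claim.

The element $F_j$ satisfies $S(F,F_j)=S(e,F_j)=0$ by Lemma 2(2). It satisfies the other two hypotheses up to the terms $h_+=\partial_j^+(Z)K_j$ and $h_-=K_j^{-1}\partial_j^-(Z)$:
$$[Z,F_j]=h_++h_-,\qquad D(F_j)=t(1-p)\,h_- .\tag{8}$$
The first formula is (F2). For the second, Lemma 2(3) gives $eF_j-tF_je=tK_j^{-1}(\partial_j^-y_i)K_i^{-1}$. By Lemma 2(4),
$$D(F_j)=tp\,K_j^{-1}[\partial_j^-y_i,F]K_i^{-1}=tp\,K_j^{-1}\partial_j^-\partial_i^+y_i ,$$
and $p\,\partial_i^+y_i=(1-p)Z$.

If $Z=0$, the claim applies to $F_j$ and we are done. This includes (R1).

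Otherwise we correct $F_j$. Since $h_\pm\in MK_j^{\pm1}$, we have $h_\pm x=t^{\mp1}xh_\pm$ for $x=F$ and $x=e$. Consequently $S(F,h_\pm)=S(e,h_\pm)=0$ and
$$[Z,h_\pm]=(1-t^{\mp2})Zh_\pm,\qquad D(h_+)=0,\qquad D(h_-)=t(1-p)(1-t^2)Zh_- .$$
Comparing with (8), we see that the claim applies to
$$g=ZF_j-\frac{h_+}{1-t^{-2}}-\frac{h_-}{1-t^2}.$$
The quadratic factor $P_n/P_{n-2}$ acts on $h_\pm$ as left multiplication by $(t-t^{-1})^2Z$. So $\mathbf P_ng=0$ reads
$$Z\,\mathbf P_nF_j=(t-t^{-1})\,Z\,\mathbf P_{n-2}(th_+-t^{-1}h_-).$$
By (F1) we may cancel $Z$. This proves (R4).

## 6. Proof of Theorem 1

**Step 1: the basis of $U$.** Filter $U$ by the number of factors $F_i$. For any $\mathbf s$ we have $B_i-F_i\in U^+U^0$, so $B_J$ equals $F_J$ modulo lower terms. By (F1), the $B_J$ with $J\in\mathcal J$ form a basis of $U$ over $U^+U^0$, on either side.

**Step 2: the relations imply (b) and (d).** Let $\tilde{\mathcal B}$ be the algebra presented in (d), filtered by the number of factors $B_i$. Modulo lower terms, (R0) moves $H$ to either side, and (R1)–(R4) are the defining relations of $U^-$. Hence the $B_J$ with $J\in\mathcal J$ span $\tilde{\mathcal B}$ over $H$.

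If the relations hold in $\mathcal B$, the surjection $\tilde{\mathcal B}\to\mathcal B$ maps this spanning set to an $H$-independent set, by Step 1. It is therefore an isomorphism. By §5, this proves (b) and (d) for $\mathbf s=0$.

**Step 3: general $\mathbf s$.** We claim that $\mathcal B_{\mathbf c,0}$ has a character $\chi$ that equals the counit $\varepsilon$ on $H$ and has $\chi(B_i)=s_i$.

Relation (R0) is respected, because $\Theta\alpha_i=-\alpha_i$ and hence $(Q^\Theta,\alpha_i)=0$ for $i\in I_{ns}$. Consider the relation attached to $(i,j)$. If $s_i=s_j=0$, then $\chi$ agrees with $\varepsilon$ on every letter in it, so it is respected. Otherwise its right side is $0$, and we need
$$P_n(s_i,s_i,\varepsilon(Z))\,s_j=0,$$
with $Z$ as in §5 and $Z=0$ for $i\in X$. Suppose $s_j\ne0$.

- If $i\in I_{ns}$, then $n$ is even by (S), so $x-y$ divides $P_n$.
- If $i\notin I_{ns}$, then $s_i=0$, and $Z$ is zero or has nonzero weight. We conclude from $P_n(0,0,0)=0$.

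So $\chi$ exists. By (2), the homomorphism $(\chi\otimes\mathrm{id})\Delta:\mathcal B_{\mathbf c,0}\to U$ fixes $H$ and sends $B_i$ to $B_i+s_iK_i^{-1}$. Hence the relations hold in $\mathcal B_{\mathbf c,\mathbf s}$, and Step 2 applies.

**Step 4: the Iwasawa decomposition.** We need $U^+=V_X^+\otimes M$. This is a case of Radford's theorem [R], and the proof is short. The formula $E_jv=\mathrm{ad}(E_j)v+K_jvK_j^{-1}E_j$ for $j\in X$ gives $U^+=V_X^+M$.

For injectivity, let $\pi:U^+U^0\to MU^0$ be the homomorphism killing the $E_i$ with $i\notin X$. Put $\rho=(\mathrm{id}\otimes\pi)\Delta$. The property $\rho(v)=v\otimes1$ holds for these $E_i$ and is preserved by products and by $\mathrm{ad}(E_j)$, $j\in X$. So it holds on $V_X^+$. For $m\in M$ of weight $\mu$, it follows that $\rho(vm)$ equals $vK_\mu\otimes m$ plus terms whose second factor has smaller weight. This gives injectivity.

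By Lemma 2(1), we now have $U^+U^0=V_X^+\otimes U'_\Theta\otimes H$. Together with (b), this proves (c). ∎

## 7. Specialization and centre

### Specialization

Let $\mathbf A=\mathbb K[q]_{(q-1)}$. Let $U_{\mathbf A}$ be the $\mathbf A$-algebra generated by the $E_i$, $F_i$, $K_i^{\pm1}$ and $(K_i-1)/(q-1)$. Reduction $u\mapsto\bar u$ modulo $q-1$ identifies $U_{\mathbf A}/(q-1)U_{\mathbf A}$ with $U(\mathfrak g')$, and $U^\pm$ have the same graded dimensions as $U(\mathfrak n^\pm)$ [HK, §§3.3–3.4].

By its defining formulas, $T_i$ reduces to $\exp(\mathrm{ad}\,\bar E_i)\exp(-\mathrm{ad}\,\bar F_i)\exp(\mathrm{ad}\,\bar E_i)$. So $\theta_q$ reduces, factor by factor, to the classical involution $\theta$ attached to $(X,\tau)$. Let $\mathfrak k'$ be its fixed subalgebra. For a subspace $Y\subseteq U$, let $\bar Y$ be the image of $Y\cap U_{\mathbf A}$.

**Corollary 6** ([K, Theorems 10.8 and 10.11]). Suppose $c_i,s_i\in\mathbf A$ and $c_i(1)=1$. Then $\bar{\mathcal B}=U(\mathfrak k')$. Every subspace $Y\supseteq\mathcal B$ with $\bar Y=U(\mathfrak k')$ equals $\mathcal B$.

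*Proof.* Call a family in $U_{\mathbf A}$ *good* if its reduction is linearly independent. Clearing poles shows that the $k$-span of a good family meets $U_{\mathbf A}$ in its $\mathbf A$-span.

Choose good monomial bases of $U^\pm$, and a basis of $Q$ extending one of $Q^\Theta$. For each $\beta$ in the latter basis, the elements
$$K_\beta^{-\lfloor m/2\rfloor}\big((K_\beta-1)/(q-1)\big)^m,\qquad m\ge0,$$
form a good basis of $k[K_\beta^{\pm1}]$. Taking products gives a good basis of $U^+U^0$ containing a basis of $H$.

Multiply this basis by the $B_J$. By (b), we get a basis of $U$ containing a basis of $\mathcal B$. It is good by the argument of Step 1, applied in $U(\mathfrak g')$. If $Y\supsetneq\mathcal B$, then $Y$ contains a nonzero combination of the remaining basis vectors. After rescaling, its reduction lies outside $\bar{\mathcal B}$.

The same basis shows that $\bar{\mathcal B}=U(\mathfrak l)$. Here $\mathfrak l\subseteq\mathfrak k'$ is the Lie algebra generated by $\mathfrak g_X$, $(\mathfrak h')^\theta$ and the $\bar F_i+\theta\bar F_i$. A bracket of the elements $\bar F_i+\theta\bar F_i$ is a nonzero multiple of the same bracket of the $\bar F_i$, modulo terms of greater height. By induction, $\mathfrak g'=\mathfrak l+\mathfrak h'+\mathfrak n^+$.

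Finally, $\Theta$ sends positive roots outside $Q_X$ to negative roots. So the $\theta$-fixed elements of $\mathfrak h'+\mathfrak n^+$ lie in $\mathfrak l$, and $\mathfrak l=\mathfrak k'$. ∎

### The centre

**Corollary 7.** If $A$ is not of finite type, the centre of $\mathcal B$ is spanned by the $K_\beta$ with $\beta\in Q^\Theta$ and $(\beta,Q)=0$. In particular it is $k$ if $A$ is affine or invertible, or if $\tau=\mathrm{id}$.

*Proof.* These $K_\beta$ are clearly central. For the converse, let $V(\lambda)$ be the simple module with dominant highest weight $\lambda$ and highest weight vector $v_\lambda$. Put $\lambda_i=\lambda(\alpha_i^\vee)$.

Recall that $U$ acts faithfully on $\bigoplus_\lambda V(\lambda)$. Indeed, write $0\ne u=\sum_a x_au_a$ with $0\ne x_a\in U^-U^0$ and independent weight vectors $u_a\in U^+$. Choose $u_b$ of minimal weight. For large $\lambda$, the simple module $V(\lambda)$ agrees with the Verma module to any given depth. So it contains a vector $v$ with $u_av=\delta_{ab}v_\lambda$. Then $uv=x_bv_\lambda$, which is nonzero for suitable $\lambda$.

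Let $u$ be a weight vector of weight $-\nu$ that commutes with all $F_i$, and suppose $uv_\lambda\ne0$. Then $\nu\ge0$ and $F_i^{\lambda_i+1}uv_\lambda=0$. By $\mathfrak{sl}_2$-theory, $\nu(\alpha_i^\vee)\ge0$, with equality only if $E_iuv_\lambda=0$. In infinite type, $\nu\ge0$ and $A\nu\ge0$ imply $A\nu=0$ [Kac, Theorem 4.3]. Hence $uv_\lambda\in kv_\lambda$. By faithfulness, every element commuting with all $F_i$ has weight $0$ and is central in $U$.

Now let $b=\sum_J h_JB_J$ be nonzero and central in $\mathcal B$, with $h_J\in H$. Grade $U$ by the sum of the coefficients of the $\alpha_i$, $i\notin X$. The lowest component of $b$ is $\sum h_JF_J$, summed over the occurring words with the most letters outside $X$. It commutes with all $F_i$, so it has weight $0$. Hence no letter outside $X$ occurs, and $b$ is central in $U$.

So $b$ acts on Verma modules by scalars $\sum_{\beta\in\Sigma}a_\beta q^{(\beta,\lambda)}$, where $\Sigma\subseteq Q^\Theta$ is finite and $a_\beta\ne0$. The singular vectors $F_i^{\lambda_i+1}v_\lambda$ show that $\Sigma$ is stable under the Weyl group.

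If $(\beta,\alpha_j)\ne0$ for some $\beta\in\Sigma$, then $\mathbb Q\Sigma$ contains $\alpha_j$. By indecomposability it then contains every simple root. This is impossible, since $X\ne I$. Thus $(\Sigma,Q)=0$, and $b=\sum a_\beta K_\beta$ by faithfulness. ∎

Theorem 8.3 of [K] states that the centre is always $k$ in infinite type. The extra elements in Corollary 7 can occur. Take $X=\emptyset$, $\tau=(13)(24)$ and the symmetric matrix with
$$a_{12}=a_{34}=-3,\qquad a_{14}=a_{23}=-1,\qquad a_{13}=a_{24}=0.$$
Then $K_1K_2K_3^{-1}K_4^{-1}$ is a non-scalar central element of $\mathcal B$.
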